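# A maximal decidable structure, and decidable expansions of arbitrary chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgot and Rabin asked in 1966 whether there is an infinite structure with decidable first-order theory whose every expansion by a non-definable relation has undecidable theory. We construct one. It is countable and has a single binary relation. We also prove that no infinite labelled linear ordering, of any cardinality, is such a structure. The latter proof strengthens the monadic expansion theorem of Bès and Rabinovich.

## 1. Introduction

"Definable" means definable without parameters. Write FO(M) and MSO(M) for the first-order and monadic second-order theories of M, and ≤_T for Turing reducibility. A *chain* is a linear ordering with finitely many unary predicates.

An infinite structure M is *maximal decidable* if FO(M) is decidable and FO(M,P) is undecidable for every relation P that is not first-order definable in M. Elgot and Rabin [6] asked whether such a structure exists.

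### Previous results

* Soprunov [11] proved that a structure interpreting a regular ordering is not maximal. (In a regular ordering, each element lies above two elements with no common lower bound.) He deduced that no countably infinite structure is maximal for weak MSO. He later showed that no expansion of (ℕ,<) is maximal decidable [12].
* Bès and Cégielski gave a criterion for non-maximality in terms of the Gaifman graph [2]. They also built a structure with decidable theory whose expansions by a *constant* all have undecidable theory [1].
* Bès and Rabinovich [3] proved that a chain C with an interval of type ω or −ω has a subset P, not MSO-definable, with MSO(C,P) ≤_T MSO(C). They noted first-order versions for the order types of ℕ and ℤ, and left the first-order problem for general chains open. In [4] they proved that no countably infinite chain is maximal for MSO.

To my knowledge, both the Elgot–Rabin problem and the first-order problem for chains have remained open. We solve both.

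### New results

**Theorem A.** There is a countably infinite structure M with one binary relation such that:

1. FO(M) is decidable, and every element of M is definable;
2. for every k ≥ 1 and every P ⊆ M^k, the theory FO(M,P) is decidable if and only if P is first-order definable in M.

**Theorem B.** Let C be an infinite chain of any cardinality.

1. C has a subset P, not FO-definable, with FO(C,P) ≤_T FO(C).
2. If C has arbitrarily long finite intervals, then P can be chosen so that, in addition, P is not MSO-definable and MSO(C,P) ≤_T MSO(C).

Theorem B(2) weakens the hypothesis of the main theorem of [3] and strengthens its conclusion, since one predicate serves both logics. For countable chains, MSO non-maximality alone is already in [4]. I do not settle the MSO problem for uncountable chains whose finite intervals have bounded size.

The structure of Theorem A is a chain together with a countable family of its subsets. Its theory is a limit of monadic theories of finite words; see Linkhorn [9] for this setting. We diagonalize against enumerable lists of claims that two sets have equal size (§3). This forces every decidable expansion to satisfy comprehension and a Myhill–Nerode finiteness condition, which together imply definability (§4). Theorem B is proved independently in §5.

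## 2. Finite words and templates

For a nonempty binary word w, let 𝔅(w) be the first-order structure whose elements are all sets of positions of w. Its relations are:

* inclusion;
* the order < on singletons;
* the predicate Q of singletons carrying the letter 1.

Singletons are called *points*. We write x ∈ U for inclusion of a point x in U, and x⁺ for the successor of x. First-order logic on 𝔅(w) is MSO logic on w.

A *name* is a formula δ(x) with one free variable, ranging over points. It defines a set δ^w of positions. We use names as set terms, in sentences such as δ ⊆ ρ or |δ| = 5.

By the Büchi–Elgot–Trakhtenbrot theorem [5], MSO-definable languages of finite words, with or without marked positions, are effectively regular. So, given finitely many sentences and names, we can compute a morphism h from {0,1}* to a finite monoid that *respects* them in the following sense.

* The truth of each given sentence in 𝔅(w) depends only on h(w).
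* For w = uav with a a letter, whether the displayed position satisfies a given name depends only on (h(u), a, h(v)).

### Balanced pairs

Let Bal_K(D,R) be the formula saying that the points can be partitioned into sets S_{−K},…,S_K, possibly empty, with the following properties. The first point is in S_0. For x ∈ S_l, put

l′ = l + [x∈D] − [x∈R],

where brackets denote truth values 0 or 1. If x is not last, then |l′| ≤ K and x⁺ ∈ S_{l′}. If x is last, then l′ = 0.

The *discrepancy* of a prefix of a finite word is its number of D-positions minus its number of R-positions. In a finite word, Bal_K(D,R) says that |D| = |R| and all discrepancies lie in [−K,K].

**Lemma 1.** Let L be a regular language of nonempty words, and let δ, ρ be names. If |δ^w| = |ρ^w| for all w ∈ L, then there is K such that Bal_K(δ,ρ) holds for all w ∈ L.

*Proof.* Take a deterministic finite automaton accepting the words w ∈ L annotated with δ^w and ρ^w. If two prefixes of accepted words reach the same state, one suffix completes both to accepted words. Both completed words have total discrepancy zero, so the two prefixes have equal discrepancy. Hence only finitely many discrepancies occur. ∎

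### Templates

Put z_n = (0^{n!}1)^{n!}. In a monoid with m elements, s^{n!} is the unique idempotent power of s whenever n ≥ m. So for a morphism h into such a monoid, h(z_n) is the same idempotent for all n ≥ m. We denote it by h(□).

A *template* is a nonempty word t over {0,1,□}. The occurrences of □ are its *holes*, and its other positions are *fixed*. Let t[n] be obtained by substituting z_n for every hole. We regard fixed positions as positions of every t[n].

Write t ⊨ φ if 𝔅(t[n]) ⊨ φ for all large n. Using a morphism that respects φ, we see that exactly one of t ⊨ φ and t ⊨ ¬φ holds, and that we can decide which.

A name δ *pins* a fixed position p if δ^{t[n]} = {p} for all large n.

## 3. Construction of M

Let E_0, E_1,… be a standard enumeration of the computably enumerable (c.e.) sets of pairs of names. Fix a computable list of exactly the triples (e,δ,ρ) with (δ,ρ) ∈ E_e, each listed infinitely often. Also fix a computable list of all sentences.

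### The data at stage s

We construct templates t_s, increasing finite sets Φ_s of sentences (*commitments*), and increasing finite sets N_s of names. We maintain three invariants.

**(I1)** t_s satisfies Φ_s.

**(I2)** The names in N_s pin distinct fixed positions of t_s, called *separators*. The commitments say that each of these names defines exactly one point, and they specify the order of these points.

For r ≤ s, removing the separators named in N_r leaves |N_r|+1 intervals, possibly empty. These are the *r-cells*. Each has a name, saying that x lies strictly between the appropriate separators, with the obvious convention at the two ends. These names do not change after stage r.

**(I3)** For r ≤ s, each r-cell of t_s contains at most 2^{s−r} holes.

Start with t_0 = □ and Φ_0 = N_0 = ∅. Stage s produces the next data in three steps.

### Step 1: diagonalize

Let (e,δ,ρ) be the s-th triple. Do nothing in this step unless all of the following hold:

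* s ≥ e+3;
* e has not yet *acted*;
* there are (e+3)-cells I and J, possibly equal, with t_s ⊨ δ∪ρ ⊆ I∪J.

If they hold, fix such I and J. Compute h respecting Φ_s, N_s, δ, ρ and this inclusion sentence. Write

t_s = c_0 a_1 c_1 ⋯ a_m c_m,

where the a_i are the separators named in N_{e+3} and the c_i are the cells. Consider the regular language

L = {u_0 a_1 u_1 ⋯ a_m u_m : u_i ∈ {0,1}* and h(u_i) = h(c_i) for all i}.

It contains t_s[n] for all large n. Every word of L satisfies Φ_s and the inclusion sentence. In such a word, each displayed a_i satisfies its separator name, and by Φ_s it is the only position that does. So the named cells are exactly the factors u_i.

Search in parallel for:

* **(a)** a word w = u_0a_1⋯a_mu_m in L with |δ^w| ≠ |ρ^w|;
* **(b)** a number K with t_s ⊨ Bal_K(δ,ρ).

By Lemma 1, at least one search succeeds.

If (b) succeeds first, commit to Bal_K(δ,ρ) and leave the template unchanged.

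If (a) succeeds first, then e *acts*. Replace the cells I and J of t_s by the corresponding factors of w, obtaining a template t′. For large n we have t′[n] ∈ L, so t′ satisfies Φ_s and the inclusion sentence. For each position in I∪J, its left and right contexts have the same h-images in t′[n] as in w. Thus δ and ρ define the same subsets of I∪J in both words, and contain nothing outside I∪J. With a = |δ^w| and b = |ρ^w|, commit to

|δ| = a ∧ |ρ| = b.

This sentence is true in t′.

The invariants persist. A separator outside the replaced cells is still pinned by its name, because its contexts keep their h-images. Now take a name in N_s whose separator was inside a replaced cell. By the commitments, it defines one point of that same cell in t′[n] for large n. The cell now consists of fixed positions, and the point is independent of large n because h respects the name. Finally, each surviving hole keeps its order relative to every separator, so it stays in the same r-cell for each r ≤ s.

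### Step 2: split the holes

Let t be the current template. Compute h respecting N_s and all current commitments. Replace the i-th hole of t by

□ z_{n_i} □,

where the n_i are distinct and exceed both the length of t and the size of the monoid. Since h(□z_{n_i}□) = h(□), all commitments remain true, and the old separator names pin the same positions.

Now substitute z_n for the new holes, with n larger than all the n_i. A maximal run of zeros is of one of three kinds:

* it lies among the old fixed positions, and is shorter than every n_i!;
* it meets a substituted hole, and has length at least n!;
* it lies in an inserted word z_{n_i}, and has length exactly n_i!.

Hence the name

"x is the last position at which an occurrence of 1 0^{n_i!} 1 ends"

pins the last position of the inserted z_{n_i}. Add these names to N_s to form N_{s+1}, and add the commitments required by (I2). Call the new template t_{s+1}.

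The number of holes in each old cell has doubled. Each s-cell had at most one hole, and the two holes replacing it lie on opposite sides of a new separator. So (I3) holds at stage s+1.

### Step 3: decide a sentence

Commit to the s-th sentence or its negation, whichever t_{s+1} satisfies. This completes Φ_{s+1}.

### The holes never run out

We use the usual bookkeeping for an effectively closed set of positive measure. Give each hole of t_s weight 2^{−s}. The total weight starts at 1, and splitting preserves it. Each e acts at most once, and by (I3) it removes weight at most 2·2^{−(e+3)}. These losses sum to at most 1/2. Thus holes always remain, and every stage adds a new separator.

### The model

Let T = ⋃_s Φ_s. Every finite subset of T holds in some 𝔅(w). By Step 3, T is complete and decidable. It contains every sentence true in all 𝔅(w), since the negation of such a sentence can never be committed.

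In every 𝔅(w), a nonempty family of sets has a lexicographically least member. So T has definable Skolem functions. By the Tarski–Vaught test, the definable elements of a model of T form an elementary substructure. Let **M** be this substructure. It is countable, and each of its elements is definable.

Let X be the set of points of M. It is infinite because there are infinitely many separators. Sentences true in all 𝔅(w) give the following facts.

* An element of M is determined by its points. We therefore identify M with a Boolean algebra of subsets of X containing all finite sets.
* X is a discrete linear order with endpoints.
* Each nonempty member of M has a least and a greatest point.
* Each name δ defines a member δ^M of M.

Conversely, each member of M has a name, because it is a definable element.

Call a set E of pairs of names *sound* if it contains no pair (δ,ρ) for which δ^M and ρ^M are finite sets of different sizes. The next proposition is what the construction was designed to achieve.

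**Proposition 2.** Let E be a sound c.e. set. There are finitely many disjoint sets I_0,…,I_m ∈ M, covering all but finitely many points of X, with the following property. If (δ,ρ) ∈ E and δ^M ∪ ρ^M ⊆ I_i ∪ I_j for some i and j, then M ⊨ Bal_K(δ,ρ) for some K.

*Proof.* Let E = E_e, and take the (e+3)-cells as interpreted in M. The index e never acts, since the resulting commitment would contradict soundness.

Let (δ,ρ) be as in the statement. The inclusion sentence belongs to T, so it holds in t_s for all large s. At some such stage s ≥ e+3, the triple (e,δ,ρ) is considered. Since e does not act, search (b) succeeds, and Bal_K(δ,ρ) is committed for some K. ∎

## 4. Maximality of M

Fix P ⊆ M^k with FO(M,P) decidable. In this section, "definable" means first-order definable in (M,P) unless stated otherwise. Parameters make no difference, since every element is definable. All cardinalities and numerical bounds are ordinary, external ones.

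**Lemma 3 (comprehension).** Every definable Y ⊆ X belongs to M.

*Proof.* Let E = {(δ,∅) : Y∩δ^M ∉ M}, where ∅ is a fixed name of the empty set. The condition Y∩δ^M ∈ M is expressed by the sentence

∃U ∀x (x∈U ↔ (Y(x) ∧ δ(x))).

So E is decidable. It is sound, because Y∩δ^M ∈ M whenever δ^M is finite.

Take I_0,…,I_m from Proposition 2. If Y∩I_i ∉ M, then Bal_K(I_i,∅) holds for some K. In every finite word, and hence in M, this implies I_i = ∅, a contradiction. So Y is the union of the sets Y∩I_i ∈ M and a finite set. ∎

Consequently each nonempty definable subset of X has a least and a greatest point. In particular, **induction along X is valid for definable properties**.

For a partial function f: X → X with y < f(y) on its domain, put

Cr(f,x) = {f(y) : y < x ≤ f(y)}.

**Lemma 4 (bounded crossing).** If such an f is definable, there is K ∈ ℕ with |Cr(f,x)| ≤ K for all x ∈ X.

*Proof.* Restricting f to the least preimage of each value does not change Cr(f,x). So assume f is injective. The set

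E = {(δ,ρ) : δ^M ⊆ dom f and f(δ^M) = ρ^M}

is decidable and sound. Take I_0,…,I_m from Proposition 2.

Fix i and j, and put D = {y ∈ I_i ∩ dom f : f(y) ∈ I_j} and R = f(D). By Lemma 3 these sets belong to M, so they have names. Proposition 2 gives Bal_{K_{ij}}(D,R) for some K_{ij}. Let the sets S_l witness this, and put

H_x = {y ∈ D : y < x ≤ f(y)}.

We claim that x ∈ S_l implies |H_x| = l. This is a definable property of x, since l ranges over finitely many integers. It holds at the first point. In passing from H_x to H_{x⁺}, we add x if x ∈ D, and we remove f^{−1}(x) if x ∈ R. This is exactly the update rule for the sets S_l, so the claim follows by induction.

Thus |H_x| ≤ K_{ij} for all x. Since f is injective, the finitely many sets D obtained as i and j vary cover all but finitely many points of dom f. Summing the bounds proves the lemma. ∎

### Words in M

Let Σ = {0,1}^k. A k-tuple from M is a function X → Σ. We call these functions, and their restrictions to intervals X_{<x} or X_{≥x}, *words*. A restriction is represented by the tuple that is zero outside its interval, so we can quantify over words. A word u on X_{<x} and a word v on X_{≥x} concatenate to a word uv on X.

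Two distinct words on the same interval have a first difference. So the words on a given interval are linearly ordered lexicographically.

*Every nonempty definable set of words on a given interval has a least member.* To see this, show by induction on x that some member has lexicographically least restriction to the positions ≤ x. At the first position, choose a member with least letter. For the step, among the members with the least restriction up to x, choose one with least letter at x⁺. At the last position we obtain the least member. The same argument applies to pairs of words, viewed as words over Σ².

**Lemma 5 (distinguishing coordinates).** Let Ω be a definable linear order in which every nonempty definable subset has a least element. Let Y ⊆ X be definable, let Δ be finite, and let (s_y)_{y∈Y} be a definable family of functions Ω → Δ. Then there is a definable partial function g: Y → Ω such that any two members of the family that agree on g(Y) are equal.

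In particular, if |g(Y)| ≤ n, the family has at most |Δ|^n distinct members. The definition of g is uniform in any parameters.

*Proof.* Let g(y) be the least p ∈ Ω, if there is one, such that for every y′ < y in Y the functions s_y and s_{y′} differ at some coordinate ≤ p.

Suppose s_a ≠ s_b, and let p be their first difference. We show that p ∈ g(Y). Let Y′ be the set of y ∈ Y such that s_y agrees with s_a below p. Let y_0 = min Y′. Let y_1 be the least element of Y′ with s_{y_1}(p) ≠ s_{y_0}(p). It exists because one of a and b qualifies.

Consider y′ < y_1 in Y. If y′ ∉ Y′, then s_{y′} differs from s_{y_1} below p. If y′ ∈ Y′, they differ at p. On the other hand, y_0 < y_1, and s_{y_0} agrees with s_{y_1} below p. Hence g(y_1) = p. ∎

The *residual* of a word u on X_{<x} is the set of words v on X_{≥x} with uv ∈ P. Call u *minimal* if it is the least word on X_{<x} with that residual. Each residual at x has exactly one minimal word.

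**Lemma 6 (bounded residuals).** There is W ∈ ℕ such that there are at most W residuals at each x ∈ X.

*Proof.* Let A_x ⊆ X_{<x} be the set of first differences of pairs of distinct minimal words on X_{<x}. A minimal word is determined by its restriction to A_x, so it suffices to bound |A_x| uniformly.

For y ∈ ⋃_x A_x, let d(y) be the greatest x with y ∈ A_x. This is a definable partial function with y < d(y). If y ∈ A_x, then y < x ≤ d(y), so

d(A_x) ⊆ Cr(d,x).  (1)

We next bound the fibres Y_z = d^{−1}(z). Note that Y_z ⊆ A_z. For y ∈ Y_z, let (u_y,u′_y) be the least pair of minimal words on X_{<z} whose first difference is y. For words v on X_{≥z}, put

s_y(v) = ([u_y v ∈ P], [u′_y v ∈ P]) ∈ {0,1}².

The function s_y determines the two residuals, hence the two minimal words, hence y. So the functions s_y, for y ∈ Y_z, are pairwise distinct.

Apply Lemma 5 to this family, with Ω the set of words on X_{≥z}. We obtain a partial map y ↦ v_y from Y_z to such words. Apply Lemma 5 again, now to the family (v_y), with Ω = X_{≥z} and Δ = Σ. We obtain a partial map g_z: Y_z → X_{≥z}. If |g_z(Y_z)| ≤ n, there are at most |Σ|^n distinct words v_y. Therefore

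|g_z(Y_z)| ≤ n implies |Y_z| ≤ 4^{|Σ|^n}.  (2)

The construction is uniform in z, and the sets Y_z are disjoint. So g = ⋃_z g_z is a single definable partial function. For y ∈ Y_z ∩ dom g we have y < z ≤ g(y). Hence

g_z(Y_z) ⊆ Cr(g,z).  (3)

By Lemma 4, some K bounds the sizes of all the sets Cr(d,x) and Cr(g,x). By (2) and (3), every fibre of d has at most 4^{|Σ|^K} elements. By (1), |A_x| ≤ K·4^{|Σ|^K} for every x. ∎

### Proof of Theorem A

At each x, number the minimal words on X_{<x} as 1, 2,… in lexicographic order. By Lemma 6, only numbers up to W occur. The *state* of a word on X_{<x} is the number of the minimal word with the same residual. For each i ≤ W, having state i is a definable property of the word and x.

If x is not last, the residual of ua at x⁺ depends only on the residual of u at x and the letter a. For i,j ≤ W and a ∈ Σ, let G_{i,a,j} be the set of non-last points x such that state i exists at x and the letter a takes it to state j at x⁺. By Lemma 3, these finitely many sets belong to M.

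Let F be the finite set of pairs (i,a) such that state i exists at the last point and a word in that state, followed by a, belongs to P.

We claim that a word w on X belongs to P if and only if there are S_1,…,S_W ∈ M partitioning X such that:

1. the first point is in S_1;
2. if x ∈ S_i and x⁺ ∈ S_j, then x ∈ G_{i,w(x),j};
3. if the last point x is in S_i, then (i,w(x)) ∈ F.

If w ∈ P, let S_i be the set of x at which the restriction of w to X_{<x} has state i. These sets belong to M by Lemma 3, and they satisfy conditions 1–3. Conversely, conditions 1 and 2 imply, by induction along X, that the S_i record the true states of w. Condition 3 then gives w ∈ P.

This defines P in the original signature of M, with the parameters G_{i,a,j}. These parameters are definable elements of M. Hence **P is definable in M**. Conversely, an expansion of M by a definable relation clearly has decidable theory.

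Finally, we replace the three relations of M by one. Let U → V hold if and only if one of the following holds:

* U is a point, V is not a point, and U ⊆ V;
* U and V are points and U < V;
* U = V and Q(U).

The points are exactly the elements with an outgoing edge, since each point has an edge to the element X. Loops define Q, and edges between distinct points define <. A point x belongs to V if and only if x = V, or V is not a point and x → V. This recovers inclusion. So (M,→) has the same definable relations as M, and it satisfies Theorem A. ∎

**Remark.** Every sentence true in M has a finite model. Hence M interprets neither a regular ordering nor (ℕ,<), in agreement with [11, 12].

## 5. Proof of Theorem B

View C as a word over a finite alphabet, indexed by a linear order A. The *distance* between two points is the number of successor steps between them, or ∞ if the interval between them is infinite. A *block* is a class of points at finite distance from one another. An order is *discrete* if each non-last element has an immediate successor and each non-first element has an immediate predecessor.

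Let 𝓛 be FO or MSO. Write ≡_k^𝓛 for agreement on 𝓛-sentences of quantifier depth at most k, and call its finitely many classes *k-types*. We use the composition theorem ([7] for FO, [10] for MSO) in the following form.

* **(C1)** Replacing the summands of an ordered sum by ≡_k^𝓛-equivalent chains preserves its k-type.
* **(C2)** From k and the signature one can compute k′ such that the k-type of an ordered sum is computable from the k′-type of its index order, labelled by the k-types of the summands.

We also use two principles. The first is the reduction method of [3].

**Transfer.** Let ∼ be an 𝓛-definable equivalence relation on C whose classes are intervals. Suppose that from each 𝓛-sentence φ we can compute an 𝓛-sentence φ* such that, for every class J, we have (J,P∩J) ⊨ φ if and only if J ⊨ φ*. Then 𝓛(C,P) ≤_T 𝓛(C).

Indeed, the quotient order labelled by the k-types of the expanded classes is interpretable in C, effectively in k. Now apply (C2).

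**Switching.** If for every k there is P′ ≠ P with (C,P′) ≡_k^𝓛 (C,P), then P is not 𝓛-definable.

Indeed, if φ defined P, the sentence ∀x(P(x) ↔ φ(x)) would distinguish P from every P′ ≠ P.

There are three cases. Cases 1 and 2 prove B(2), and Case 3 completes B(1).

### Case 1: all powers of some nonempty word v occur as intervals

Replace v by the lexicographically least conjugate of its primitive root. This is a Lyndon word, so no proper nonempty prefix of v is also a suffix. Hence distinct occurrences of v are disjoint.

Call an interval *periodic* if it is a union of occurrences of v and these occurrences form a discrete order. Put x ∼ y if x = y or some periodic interval with endpoints contains both. The union of two overlapping periodic intervals is periodic. So ∼ is an FO-definable equivalence relation whose classes are intervals. Each class is either a point outside all occurrences, or a sum of copies of v indexed by a discrete order D.

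We shall label each such D with bits, and let P consist of the first points of the copies labelled 1. By (C2), a sentence about the expanded class translates effectively into one about the labelled order D. Also, D is uniformly interpretable in the class. So for Transfer it suffices to work with D.

**Auxiliary words.** Let 𝒮_j be the finite monoid of MSO j-types of finite binary words. Put r_0 = 1. Given r_j, let N = max(j+1, |𝒮_{j+1}|), let x be the concatenation of all binary words of length at most N, and put

r_{j+1} = (r_j x r_j)^{N!}.

Every element of 𝒮_{j+1} is the type of a factor of x. So for each j the j-type e_j of r_j is an idempotent in the minimal ideal of 𝒮_j. (For j = 0 the monoid is trivial.) By a standard fact on finite monoids, e_j𝒮_je_j is then a group with identity e_j.

The j-type of r_{j+1} is an idempotent of this group, so it equals e_j. The monoid of FO j-types is an aperiodic quotient of 𝒮_j, so the image of this group in it is trivial. We obtain:

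* **(a)** r_j contains every binary word of length j as a factor, and j! divides |r_j|;
* **(b)** r_j ≡_k^MSO r_k ≡_k^MSO r_k r_k for j ≥ k;
* **(c)** r_j y r_j ≡_k^FO r_k for j ≥ k and every finite word y.

**The labelling.** Label each block of D as follows.

| Block | Word |
|---|---|
| type ω | r_1 r_2 r_3 ⋯ |
| type −ω | ⋯ r_3 r_2 r_1 |
| type ℤ | ⋯ r_2 r_1 r_1 r_2 ⋯ |
| finite, of size n | r_1 ⋯ r_j 0^m r_j ⋯ r_1 |

In the last row, j ≥ 0 is the largest number for which m = n − 2(|r_1|+⋯+|r_j|) is at least j. Note that j tends to infinity computably with n.

Fix k ≥ 1, and put p = r_1⋯r_{k−1} and q = r_{k−1}⋯r_1.

**The FO reduction.** Suppose D is infinite, or finite and larger than a suitable computable bound. By (b) and (c), its labelling consists of:

* the prefix p, if D has a first element;
* a sum of finite words, each ≡_k^FO r_k, indexed by a discrete order with at least 2^k elements and the same pattern of endpoints as D;
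* the suffix q, if D has a last element.

Discrete orders with at least 2^k elements and the same pattern of endpoints have the same, computable, FO k-type. So by (C1) and (C2), the FO k-type of the labelling is computable from the pattern of endpoints of D. Each of the finitely many smaller orders D is described by a sentence. Transfer gives FO(C,P) ≤_T FO(C).

**The MSO reduction.** Refine ∼ by also requiring finite distance. This relation is MSO-definable, and it cuts each D into its blocks.

For the three kinds of infinite block, the MSO k-type of the labelling is computable. This follows from (b), (C2), and the decidability of the MSO theories of ω, −ω and ℤ (Büchi; see [10]).

For a finite block of size n, put N = |𝒮_k|, and suppose n is large enough that j ≥ max(k,N). By (b), the labelling has the k-type of p r_k 0^m r_k q. Since m ≥ N, this type depends only on m modulo N!. By (a),

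m ≡ n − 2(|r_1|+⋯+|r_N|) (mod N!).

So beyond a computable bound, the type depends only on n modulo N!, which MSO can express. Transfer gives MSO(C,P) ≤_T MSO(C).

**Non-definability.** The orders D have no common finite size bound. So by (a), every finite binary word occurs in one of the labellings. For each k, the pigeonhole principle gives two distinct binary words of equal length and equal MSO k-type. Replace one occurrence of the first by the second. As k grows, (C1) and (C2) show that these changes preserve the MSO type of (C,P) to arbitrarily large depth. Switching applies.

### Case 2: C has arbitrarily long finite intervals, and Case 1 fails

All definitions below are computed with an oracle for FO(C).

**Markers.** We use the greedy argument of Krieger's marker lemma [8].

Given d ≥ 1, find ℓ > d such that no interval of ℓ points has a period between 1 and d. Such an ℓ exists because Case 1 fails. Colour each point by the word read on it and its next ℓ−1 successors, stopping early if there is no successor.

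Distinct points at distance at most d have different colours. Equal colours of length ℓ would give a forbidden period. Two colours shorter than ℓ would end at the same point, so they would have different lengths.

Given an FO-definable set D, go through the finitely many colours in order. At each step, select all points of D of the current colour whose distance from every previously selected point exceeds d. The result is an FO-definable subset of D. Its points have pairwise distances greater than d, and every point of D is within distance d of it.

**Zones.** We define FO-definable sets D_0 ⊇ D_1 ⊇ ⋯ and numbers L_n such that every point is within distance L_n of D_n. Start with D_0 = A and L_0 = 0.

An *n-zone* is an interval [a,b), where a < b are consecutive points of D_n at finite distance. It has at most 2L_n+1 points. There is at least one n-zone, since C has arbitrarily long finite intervals.

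Given D_n, choose N so that 2^N exceeds the number of MSO (n+1)-types in the signature with one extra unary predicate. Apply the marker construction to D_n with d = N(2L_n+1). Call the result D_{n+1}, and put L_{n+1} = L_n+d. Each (n+1)-zone is then a union of at least N consecutive n-zones.

**Options.** We give each n-zone Z two distinct subsets Z⁰ and Z¹, its *options*, such that

(Z,Z⁰) ≡_n^MSO (Z,Z¹).

For n = 0, take ∅ and Z. For an (n+1)-zone Z, choosing one option in each n-zone inside Z produces at least 2^N distinct subsets. Two of them have the same (n+1)-type. Take the lexicographically first such pair.

This choice depends computably on a word of bounded length, namely Z marked with D_n and the previous options. So, by induction, the sets ⋃_Z Z⁰ and ⋃_Z Z¹ at each level are effectively FO-definable.

**The predicate.** Put P_0 = ∅. Let P_{n+1} equal Z⁰ on each (n+1)-zone Z, and equal P_n elsewhere. Let ℱ_n be the family of subsets of A that agree with P_n outside the n-zones and equal one of the two options on each n-zone.

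Each ℱ_n is a nonempty closed subset of the compact space 2^A, and ℱ_{n+1} ⊆ ℱ_n. Choose P ∈ ⋂_n ℱ_n.

By (C1), all members of ℱ_n give expansions with the same MSO n-type, and hence the same FO n-type. In particular,

(C,P) ≡_n^MSO (C,P_n).

We can compute an FO-definition of P_n, so both reductions follow. Each ℱ_n has at least two members, so P is not MSO-definable by Switching.

### Case 3: the finite intervals of C have bounded size

The blocks have bounded size, so the relation of lying in the same block is FO-definable. The blocks form an infinite dense order. Colour each block by the word it carries. There are finitely many colours.

Call an open interval (a,b) of blocks, with a < b, *uniform* if every colour occurring in it is dense in it. Uniform intervals exist: take an open interval with the fewest colours. Two overlapping uniform intervals have the same colours, and their union is uniform.

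Declare two blocks equivalent if they are equal or lie in a common uniform interval. This induces an FO-definable equivalence relation on C whose classes are intervals. Each class with more than one block is a dense order of blocks without endpoints, in which every occurring colour is dense. In each such class, mark one block of the least occurring colour. Let P consist of the first points of the marked blocks.

By back-and-forth, the FO theory of such a marked coloured order depends only on its set of colours. This theory is complete and finitely axiomatizable, hence decidable. The remaining classes are single blocks of bounded size. So (C2) and Transfer give FO(C,P) ≤_T FO(C).

Moving one mark to another block of the same colour in its class preserves the FO theory of (C,P), by (C1) and (C2). By Switching, P is not FO-definable. This completes the proof of Theorem B. ∎

## References

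1. A. Bès and P. Cégielski, *Weakly maximal decidable structures*, RAIRO Theor. Inform. Appl. 42 (2008), 137–145.
2. A. Bès and P. Cégielski, *Nonmaximal decidable structures*, J. Math. Sci. 158 (2009), 615–622.
3. A. Bès and A. Rabinovich, *Decidable expansions of labelled linear orderings*, Log. Methods Comput. Sci. 7(2:5) (2011).
4. A. Bès and A. Rabinovich, *On countable chains having decidable monadic theory*, J. Symbolic Logic 77 (2012), 593–608.
5. J. R. Büchi, *Weak second-order arithmetic and finite automata*, Z. Math. Logik Grundlagen Math. 6 (1960), 66–92.
6. C. C. Elgot and M. O. Rabin, *Decidability and undecidability of extensions of second (first) order theory of (generalized) successor*, J. Symbolic Logic 31 (1966), 169–181.
7. S. Feferman and R. L. Vaught, *The first order properties of products of algebraic systems*, Fund. Math. 47 (1959), 57–103.
8. W. Krieger, *On the subsystems of topological Markov chains*, Ergodic Theory Dynam. Systems 2 (1982), 195–202.
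9. D. Linkhorn, *The pseudofinite monadic second order theory of words*, arXiv:2202.07774 (2022).
10. S. Shelah, *The monadic theory of order*, Ann. of Math. 102 (1975), 379–419.
11. S. F. Soprunov, *Decidable expansions of structures* (Russian), Vopr. Kibern. 134 (1988), 175–179.
12. S. F. Soprunov, *There is no maximal decidable expansion of the ⟨ℕ,{<}⟩ structure*, arXiv:1911.09059 (2019).
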